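# The cost of privacy at the interpolation threshold of linear regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Regression models are often fitted to sensitive data with about as many features as samples. The optimal error of differentially private regression is known when the sample size $n$ is a large multiple of the dimension $d$. For $n$ close to $d$, the available results describe particular algorithms.

We find the optimal error in this regime, over all algorithms, in the Gaussian random-effects model. Let $b$ be the larger of $|n/d-1|$ and the noise level. Under Rényi privacy with parameter $\rho$, privacy multiplies the Bayes risk by
$$b^{-1}\exp\big(-2\sqrt{\rho\log(1/b)}\big),$$
up to a power of $\log(1/b)$. Two phenomena follow.

**A doubled exponent:** Just above the threshold $n=d$, the error grows essentially as $(n/d-1)^{-2}$, instead of $(n/d-1)^{-1}$.

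**A sub-polynomial rate:** At the threshold, the error tends to zero with the noise level, but more slowly than any power of it.

The optimal rate is attained by ridge regression plus Gaussian noise whose covariance is close to a small negative power of the Gram matrix.

## 1 Introduction

Medical, genetic and financial records are valuable for statistical learning, and they are also confidential. Differential privacy addresses this by requiring that the output of an analysis change little when one record is removed. Its cost in accuracy is well understood when records far outnumber parameters. Many modern datasets are not of this kind.

We study linear regression with $n$ records and $d$ features, where $n/d\to\alpha$. The most delicate case is the *interpolation threshold* $\alpha=1$. There the design has many small singular values, and least squares depends strongly on each record. Without privacy, ridge regression handles this well: with noise level $\sigma$, its squared error at $\alpha=1$ is of order $\sigma$. We ask:

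1. How accurate can a private method be when $n$ is close to $d$?
2. What kind of noise should it add?

Dwork, Tankala and Zhang (2024) began the study of private learning in this proportional regime. They observed that the known optimal rates say nothing unless $d/n$ is small, and they computed the errors of several standard algorithms. To our knowledge, the best error over all algorithms has remained open near the threshold. At a fixed privacy level, the known lower bounds there exceed the non-private risk by at most a constant factor.

We answer both questions up to logarithmic factors. Our main findings are the following.

1. **The cost of privacy is unbounded.** Let $b=\max(|\alpha-1|,\sigma)$. The ratio of the private to the non-private risk is $b^{-1+o(1)}$ as $b\to0$. This holds for Rényi, concentrated and approximate differential privacy.

2. **The next term has a sharp constant.** For Rényi privacy, the factor $b^{o(1)}$ equals $\exp(-2\sqrt{\rho\log(1/b)})$, up to a power of $\log(1/b)$. At and just below the threshold, this factor is the entire risk.

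3. **Noise can be shaped over all spectral scales.** Our method adds more noise in directions where the design is weak. The shape of the noise depends on the data, so it also leaks information. Spreading the change evenly over the scales of the spectrum makes this leakage as small as possible, to leading order.

4. **Worst-case privacy costs no more than typical stability.** We extend a Gaussian mechanism from typical datasets to all datasets, and lose only a factor close to one in $\rho$. A larger loss would change the constant in the exponent.

Section 1.1 reviews earlier work, and Section 2 sets up the model. Section 3 states the risk bounds and Section 4 describes the algorithm. The proofs are in Section 5.

### 1.1 Related work

Cai, Wang and Zhang (2021) proved minimax lower bounds for private regression using tracing attacks, which go back to Bun, Ullman and Vadhan (2014). Nearly matching algorithms for large $n/d$ include those of Varshney, Thakurta and Jain (2022) and Brown et al. (2024).

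Two papers are closest to ours. Dwork, Tankala and Zhang (2024) give exact limiting errors for objective perturbation, output perturbation and noisy gradient descent. Bombari, Luo, Seroussi and Mondelli (2025) prove that the optimal rate under concentrated privacy is $d/n+d^2/(\rho n^2)$, for noise of constant order and small $d/n$. That rate has no singularity at $n=d$.

Our lower bound compares a statistic of a record inside and outside the sample, as tracing attacks do. Tan et al. (2022) compare in-sample and out-of-sample variances to attack the minimum-norm interpolator. We compare such variances along a whole family of leave-one-out resolvents, and the resulting test applies to every algorithm.

Noise with a data-dependent covariance is used by Brown et al. (2021), and the distance to a set of good datasets by Dwork and Lei (2009). Borgs, Chayes, Smith and Zadik (2018) extend purely private algorithms from a subset of inputs, at twice the privacy cost. Our extension adapts the minimax proof of Kirszbraun's theorem to the Kullback–Leibler divergence.

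For the non-private theory of ridge regression with random effects, see Dicker (2016) and Dobriban and Wager (2018).

## 2 The model and the privacy constraint

**Assumption 1.** We observe $D=\{(x_i,y_i)\}_{i\le n}$ with $y_i=x_i^\top\theta+\sigma\xi_i$. The variables $\theta\sim N(0,I_d/d)$, $x_i\sim N(0,I_d)$ and $\xi_i\sim N(0,1)$ are independent. We let $d\to\infty$ with $n/d\to\alpha\in[1/2,2]$. The noise level $\sigma\in[0,1]$ is fixed, and is positive if $\alpha\ge1$.

The risk of an estimator is $\mathbb E\|\hat\theta-\theta\|^2$, which is also its excess prediction error. Without privacy, ridge regression is the Bayes rule. Its limiting risk $\mathcal R_0$ is the positive root of
$$\mathcal R_0^2+(\alpha-1+\sigma^2)\mathcal R_0=\sigma^2 .$$
We use the notation
$$b=\max(|\alpha-1|,\sigma),\qquad T=\log(1/b),\qquad \lambda_*=\begin{cases}\sigma^2,&\alpha\ge1,\\ b^2,&\alpha<1.\end{cases}$$
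The quadratic equation gives $\mathcal R_0\asymp\lambda_*/b$.

The constants $c,C$, and those implied by $\asymp$, never depend on $\alpha$, $\sigma$ or $d$. The terms $o(1)$ in the proofs tend to zero as $d\to\infty$ with $\alpha$ and $\sigma$ fixed.

A dataset is a finite multiset of records. We write $\operatorname{dist}(D,D')$ for the size of the symmetric difference, and call two datasets neighbors if it equals one. Let $\mathrm D_\gamma$ be the Rényi divergence of order $\gamma$, with $\mathrm D_1=\mathrm{KL}$. A mechanism $M$ is **$(\rho,\omega)$-private** if, for all neighbors,
$$\mathrm D_\gamma\big(M(D)\,\|\,M(D')\big)\le\gamma\rho\qquad\text{for }1<\gamma\le\omega .$$
This is Rényi privacy (Mironov, 2017) at all orders up to $\omega$, also called truncated concentrated privacy (Bun et al., 2018). The case $\omega=\infty$ is $\rho$-zCDP (Bun and Steinke, 2016). Privacy is required for all datasets. Assumption 1 is used only to measure accuracy.

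## 3 Asymptotics of the optimal private risk

**Theorem 1 (Optimal private risk).** *Fix $\rho>0$ and $1<\omega<\infty$. Under Assumption 1, consider the infimum of the risk over all $(\rho,\omega)$-private mechanisms. Each of its limit points $\mathcal R$, as $d\to\infty$, satisfies*
$$c\,(1+T)^{-1/2}\ \le\ \frac{\mathcal R}{(\mathcal R_0/b)\,e^{-2\sqrt{\rho T}}}\ \le\ C\,(1+T)^{3/2},$$
*where $c,C>0$ depend only on $\rho$ and $\omega$.*

The table shows the three regimes, omitting powers of $T$.

| Regime | Non-private risk | Private risk |
|---|---|---|
| $\alpha=1-b$, $\ \sigma\le b$ | $b$ | $e^{-2\sqrt{\rho\log(1/b)}}$ |
| $\alpha=1$ | $\sigma$ | $e^{-2\sqrt{\rho\log(1/\sigma)}}$ |
| $\alpha=1+b$, $\ \sigma\le b$ | $\sigma^2/b$ | $(\sigma^2/b^2)\,e^{-2\sqrt{\rho\log(1/b)}}$ |

Consider for example noiseless data with $n<d$. Without privacy, error $v$ is reached once $1-n/d\le v$. With privacy, the gap $1-n/d$ must shrink to about $\exp(-\log^2(1/v)/(4\rho))$.

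Theorem 1 combines the next two results. The lower bound needs only a weak form of privacy.

**Theorem 2 (Lower bound for all mechanisms).** *Fix $\rho>0$ and let $0\le\delta\le(2+T)^{-2}$. Suppose that, whenever $D'$ is obtained from $D$ by deleting one record, the two output laws can be written as*
$$(1-\delta)P'+\delta P''\quad\text{and}\quad(1-\delta)Q'+\delta Q'',\qquad \mathrm{KL}(P'\|Q')\le\rho .$$
*Then, under Assumption 1 and with $c>0$ depending only on $\rho$,*
$$\liminf_{d\to\infty}\mathbb E\|\hat\theta-\theta\|^2\ \ge\ c\,(1+T)^{-1/2}\,\frac{\mathcal R_0}{b}\,e^{-2\sqrt{\rho T}} .$$

See Section 5.2 for the proof.

**Theorem 3 (Upper bounds).** *Under Assumption 1, the following hold.*

1. *For $\rho>0$ and $1<\omega<\infty$, there are $(\rho,\omega)$-private mechanisms with limiting risk at most $C(1+T)^{3/2}(\mathcal R_0/b)e^{-2\sqrt{\rho T}}$, where $C$ depends only on $\rho,\omega$.*
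2. *For $0<\rho\le1$, there are $\rho$-zCDP mechanisms with limiting risk at most $C(1+T)\,\mathcal R_0/(b\rho)$, where $C$ is absolute.*

See Section 5.5 for the proof. These bounds also determine the leading exponent for the other common notions of privacy.

**Corollary 4 (Concentrated and approximate privacy).** *Fix $\rho,\varepsilon\in(0,1]$. As $b\to0$, the optimal limiting risk under $\rho$-zCDP is $\mathcal R_0\,b^{-1+o(1)}$. The same holds under $(\varepsilon,\delta)$-differential privacy, if $\delta\le(2+T)^{-2}$ does not depend on $d$ and $\log(1/\delta)\le b^{-o(1)}$.*

Indeed, $(\varepsilon,\delta)$-privacy implies the hypothesis of Theorem 2 with $\rho=\varepsilon^2/2$. Conversely, it follows from $\rho$-zCDP with $\rho=\varepsilon^2/(9\log(1/\delta))$. Both facts are in Bun and Steinke (2016). The lower bound also holds when $\delta\to0$ with $d$.

### 3.1 Where the square root comes from

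The following picture is only a guide to the proofs. Near the threshold, the eigenvalues of $X^\top X/d$ fill the range from $b^2$ to $1$. This range contains on the order of $T$ dyadic scales.

The influence of a record on the ridge estimator lies mostly in the lowest scale. Hiding it with isotropic noise costs about $\mathcal R_0/b$ in risk. Most of that noise is wasted, because the lowest scale holds only a fraction $b$ of the directions.

Now let the noise variance along an eigenvalue $s$ be proportional to $s^{-\kappa}$. This reduces the risk by the factor $b^{2\kappa}=e^{-2\kappa T}$. In return, each record changes the covariance by a relative amount of order $\kappa$ at every scale. These changes are nearly orthogonal, so they add in squares, to a divergence of $\kappa^2T$. The budget therefore allows $\kappa=\sqrt{\rho/T}$.

### 3.2 Scope of the results

**Is the exact limit known?** No. Theorem 1 leaves a gap of $(1+T)^2$ times a constant. For zCDP and $(\varepsilon,\delta)$-privacy, we do not determine the factor $b^{o(1)}$.

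**Does the notion of neighbors matter?** Theorem 2 also holds when neighbors differ by replacing a record. In its proof, replace the record by a fixed one instead of deleting it. We claim the sharp constant in the exponent only for addition and removal.

**Is the algorithm fast?** No. It knows $\sigma$, and its extension step searches over datasets. Our results concern statistical limits.

## 4 An algorithm with multiscale noise

For a dataset $S$, let $X_S,y_S$ be its design and outcomes, and let $H_S=X_S^\top X_S/d$. Fix $\kappa\in[0,1/10]$ and $v>0$, and define
$$m_S=(H_S+\lambda_*I)^{-1}\frac{X_S^\top y_S}{d},\qquad \Omega_S=\frac dv\,\psi(H_S),$$
where
$$\psi(s)=b^{2\kappa}+\kappa\int_{b^2}^1\lambda^{\kappa-1}\frac{s}{s+\lambda}\,d\lambda .$$
Thus $m_S$ is a ridge estimator. The precision matrix $\Omega_S$ is a weighted combination of ridge filters, and $\psi(s)$ is close to $s^\kappa$ on $[b^2,1]$. We would like to release a sample from $P_S=N(m_S,\Omega_S^{-1})$.

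For a symmetric matrix $B$ and a vector $m$, write $\|B\|_\Omega=\|\Omega^{-1/2}B\Omega^{-1/2}\|_F$ and $\|m\|_\Omega^2=m^\top\Omega m$.

**Proposition 5 (Stability on typical data).** *There are absolute constants $c,C$ with the following property. Let $\beta=cb^{12}$ and fix $K\ge1$. Under Assumption 1, with probability tending to one, every $S$ obtained from $D$ by deleting $r\le\beta n$ records satisfies*

- *(a) $\ 0\preceq\Omega_D-\Omega_S\preceq C\kappa\,\Omega_D$;*
- *(b) $\ \frac14\|\Omega_D-\Omega_S\|_{\Omega_D}^2\le(1+C\kappa)\,\kappa^2(T+C)\,r$;*
- *(c) $\ \|m_D-m_S\|_{\Omega_D}^2\le C\lambda_*b^{2\kappa-2}v^{-1}\,(Kr+ne^{-K/2})$.*

See Section 5.3 for the proof. This is not yet a privacy guarantee. A record aligned with a weak direction of the design can violate (b), and the last term in (c) grows with $n$. The next lemma removes both difficulties.

**Lemma 6 (Nearly lossless extension).** *There are absolute constants $c,C$ with the following property. Let $\mathcal V$ be a finite set of datasets, each with a Gaussian law $P_S$ of precision $\Omega_S$. Let $L>0$ and $0<\eta\le c$, and let $k\ge1$ and $R\ge Ck/\eta^2$ be integers. Suppose that all $S,S'\in\mathcal V$ within distance $3R$ satisfy*
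$$\Omega_S\preceq(1+\eta)\Omega_{S'},\qquad \mathrm{KL}(P_S\|P_{S'})\le L\,(\operatorname{dist}(S,S')+k).$$
*Then each $D$ with $\operatorname{dist}(D,\mathcal V)\le k$ can be assigned a Gaussian law $Q_D$, whose precision is a convex combination of the $\Omega_S$, such that:*

1. *If $S_0\in\mathcal V$ is nearest to $D$, the precisions of $Q_D$ and $P_{S_0}$ are within a factor $1+\eta$, and $\mathrm{KL}(Q_D\|P_{S_0})\le6Lk$.*
2. *For neighbors $D,D'$, the precisions of $Q_D$ and $Q_{D'}$ are within a factor $1+\eta$, and $\mathrm{KL}(Q_D\|Q_{D'})\le(1+C\eta)L$.*

See Section 5.4 for the proof. The additive term $Lk$ in the hypothesis affects the accuracy in part 1, but not the privacy in part 2.

We apply the lemma to a finite set $\mathcal V$ of datasets satisfying (a)–(c). This set and all parameters are specified in Section 5.5.

**Algorithm 1 (Ridge regression with multiscale noise).**

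1. Round each record to a fixed finite grid, and call the result $D$.
2. Set $t=(1-\operatorname{dist}(D,\mathcal V)/k)_+$.
3. If $t>0$, draw $Y\sim Q_D$. Otherwise set $Y=0$.
4. Draw $Y'\sim N(0,(v/d)I)$. Output the projection of $tY+\sqrt{1-t^2}\,Y'$ onto the ball of radius $2$.

## 5 Appendix

### 5.1 Random matrix preliminaries

Let $W=X/\sqrt d$ and $H=W^\top W$, and put
$$G(\lambda)=(H+\lambda I)^{-1},\qquad N(\lambda)=\lambda(WW^\top+\lambda I)^{-1}=I-WG(\lambda)W^\top .$$
If $S$ is obtained by deleting the rows in $J$, the Woodbury identity gives
$$G_S-G=GW_J^\top N_{JJ}^{-1}W_JG. \tag{1}$$

We use the Marchenko–Pastur and Bai–Yin theorems (Bai and Silverstein, 2010). The spectral distribution of $WW^\top$ converges in probability, in Kolmogorov distance, to a law $\mu$. This law has an atom $(1-1/\alpha)_+$ at zero, and density
$$\frac{\sqrt{(s_+-s)(s-s_-)}}{2\pi\alpha s}\quad\text{on }[s_-,s_+],\qquad s_\pm=(1\pm\sqrt\alpha)^2 .$$
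The extreme nonzero eigenvalues converge to $s_\pm$, so $\|H\|\le7$ with probability tending to one. The spectral distribution of $H$ converges to $\mu_H=\alpha\mu+(1-\alpha)\delta_0$. Moreover,
$$\int\frac{\lambda}{s+\lambda}\,d\mu=\frac1{\varphi(\lambda)},\qquad \varphi(\lambda)=\frac{1-\alpha+\lambda+\sqrt{(1-\alpha+\lambda)^2+4\alpha\lambda}}{2\lambda}.$$

Put $h(\lambda)=\sqrt\lambda\,\varphi(\lambda)$. We parametrize $\lambda\in[b^2,1]$ by $t=\log\lambda\in\mathcal I=[-2T,0]$. On this range, the formula gives $h\asymp1$ and $|h-1|\le C(b/\sqrt\lambda+\sqrt\lambda)$. Hence
$$\int_{\mathcal I}|h^2-1|\,dt\le C,\qquad\int_{\mathcal I}|h^2/\alpha-1|\,dt\le C. \tag{2}$$
The formulas above also give
$$\varphi(\lambda_*)\asymp 1/b,\qquad \mu(ds)\le(1+Cb)\,\frac{ds}{\pi\sqrt s}\ \text{ on }(0,\infty). \tag{3}$$

**Lemma 7 (Small principal submatrices).** *Fix $\vartheta\in(0,1]$ and let $\beta=c\vartheta^3$. With probability tending to one, for all $J$ with $|J|\le\beta n$ and all $f$ on $[0,7]$ with total variation $\mathrm{TV}(f)$,*
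$$\Big\|[f(WW^\top)]_{JJ}-\Big(\int f\,d\mu\Big)I\Big\|\le\vartheta\,\mathrm{TV}(f).$$

*Proof.* The eigenvector matrix of $WW^\top$ can be taken Haar distributed. Let $\Pi_j$ project onto the first $j$ eigenvectors. For a fixed unit vector $z$, the variable $z^\top\Pi_jz$ has a beta law. It differs from $j/n$ by more than $\vartheta/4$ with probability at most $2e^{-c'n\vartheta^2}$.

Take a union bound over $j$, over $J$, and over a $1/4$-net of the unit sphere of $\mathbb R^J$. There are at most $n(9e/\beta)^{\beta n}$ choices. So, for small $c$, we have $\|[\Pi_j]_{JJ}-(j/n)I\|\le\vartheta/2$ for all $j$ and $J$.

Summation by parts gives the claim with the empirical spectral distribution in place of $\mu$, and with error $\vartheta\,\mathrm{TV}(f)/2$. Convergence in Kolmogorov distance finishes the proof. $\square$

### 5.2 Proof of Theorem 2

In this section, constants may depend on $\rho$. For bounded $T$, the claim follows from the non-private bound $\mathcal R_0$. So we assume that $T$ is large, and put $\rho'=\rho(1+T^{-1/2})$.

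We will show that the error $\theta-\hat\theta$ must be large in the weak directions of the design, and that privacy prevents it from concentrating there.

**Step 1: a deterministic inequality.** For a probability measure $\nu$ on $[0,7]$, define
$$A(\lambda)=\int\frac{d\nu(s)}{s+\lambda},\qquad p(\lambda)=-\frac{\lambda A'(\lambda)}{A(\lambda)}\in(0,1],$$
$$\Delta(\nu)=\int_{\mathcal I}\Big(p-\frac12\Big)dt=\log\frac{A(b^2)}{A(1)}-T .$$
Define also
$$\Gamma(\lambda,\lambda')=\int\frac{d\nu(s)}{(s+\lambda)(s+\lambda')},$$
$$V_\nu(\lambda)=\frac{\varphi(\lambda)^2}{\alpha}\int\frac{s\,d\nu(s)}{(s+\lambda)^2}=\frac{h^2}{\alpha}\cdot\frac{A\,(1-p)}{\lambda}.$$

Let $g$ be a centered Gaussian process with covariance $\Gamma$. For a finite positive measure $w$ on $[b^2,1]$, let $\Gamma_w$ be the operator with kernel $\Gamma$ on $L^2(w)$. Set
$$\ell_w(\nu)=-\log\mathbb E\,e^{-\int g^2dw}=\tfrac12\log\det(I+2\Gamma_w),\qquad U_w(\nu)=\ell_w(\nu)-\int V_\nu\,dw .$$
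For fixed $w$, the functions $\Delta$, $\ell_w$ and $U_w$ are weakly continuous in $\nu$.

**Lemma 8 (A test for concentrated errors).** *There are $\Delta_0=2\sqrt{\rho'T}+C$ and $B=C\sqrt T$ such that, if $\Delta(\nu)\ge\Delta_0$, then some $w$ satisfies $U_w(\nu)>\rho'$ and $\ell_w(\nu)<B$.*

*Proof.* Choose the constant $a$ so that $\frac12\log(1+2a)=2\rho+1$. If $w$ is a point mass of size $a/\Gamma(\lambda,\lambda)$ at $\lambda$, then
$$\ell_w=2\rho+1,\qquad \int V_\nu\,dw=a\,\frac{h^2}{\alpha}\,\frac{1-p}{p}.$$
This choice works if $p(\lambda)>1-c_1$, for a small constant $c_1$. We may therefore assume that $p\le1-c_1$ on all of $\mathcal I$.

Put $\kappa_0=\sqrt{\rho'/(4T)}$ and $\Delta_+=\int_{\mathcal I}(p-\frac12)_+dt\ge\Delta$. Take
$$w(d\lambda)=\kappa_0\,1\{p>1/2\}\,\frac{d\lambda}{A(\lambda)} .$$
Then $\ell_w\le\operatorname{tr}\Gamma_w=\kappa_0\int_{p>1/2}p\,dt\le2\kappa_0T<B$. By (2),
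$$\operatorname{tr}\Gamma_w-\int V_\nu\,dw\ge\kappa_0(2\Delta_+-C).$$

Next we bound the Hilbert–Schmidt norm. Write $\tau=|t-t'|$ and $m=|\int_t^{t'}p|$. Since $\Gamma(\lambda,\lambda')=(A(\lambda)-A(\lambda'))/(\lambda'-\lambda)$,
$$\|\Gamma_w\|_{HS}^2\le\kappa_0^2\iint_{\mathcal I^2}\frac{\sinh^2(m/2)}{\sinh^2(\tau/2)}\,dt\,dt' .$$
Let $m_+=|\int_t^{t'}(p-\frac12)_+|$. We have both $m\le\tau/2+m_+$ and $m\le(1-c_1)\tau$. By the mean value theorem, the integrand is at most
$$\frac1{4\cosh^2(\tau/4)}+m_+\,j(\tau),\qquad j(\tau)=\frac{\sinh((1-c_1)\tau)}{2\sinh^2(\tau/2)} .$$
The first term has integral $2$ over $t'\in\mathbb R$. The double integral of the second is at most $2\Delta_+\int_0^\infty\tau j(\tau)\,d\tau\le C\Delta_+$. Hence $\|\Gamma_w\|_{HS}^2\le\kappa_0^2(4T+C\Delta_+)$.

The inequality $\log(1+x)\ge x-x^2/2$ gives $\ell_w\ge\operatorname{tr}\Gamma_w-\|\Gamma_w\|_{HS}^2$. Therefore
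$$U_w\ge\kappa_0\Delta_+(2-C\kappa_0)-C\kappa_0-\rho' .$$
This exceeds $\rho'$ once $\Delta_+\ge\rho'/\kappa_0+C$, and $\rho'/\kappa_0=2\sqrt{\rho'T}$. $\square$

The set $\{\nu:\Delta(\nu)\ge\Delta_0\}$ is compact. By a partition of unity, we obtain finitely many measures $w_j$ and continuous functions $\chi_j\ge0$ of $\nu$ with the following properties:

- $\sum_j\chi_j\le1$, with equality on this compact set;
- $U_{w_j}>\rho'$ and $\ell_{w_j}<B$ wherever $\chi_j>0$.

These objects do not depend on $d$.

**Step 2: the statistic for an absent record.** For a possible output $\hat\theta$, let $e=\theta-\hat\theta$ and $u=e/\|e\|$. If $e=0$, let $u$ be a fixed unit vector. Let $\nu$ and $\nu_i$ be the spectral measures at $u$ of $H$ and of the leave-one-out matrix $H_{-i}$. Define
$$g_i(\lambda)=x_i^\top G_{-i}(\lambda)u,\qquad Z_i=\sum_j\chi_j(\nu_i)\Big[\ell_{w_j}(\nu_i)-\int g_i^2\,dw_j\Big].$$
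Set $Z_i=0$ if $\|H_{-i}\|>7$, and let $\tilde Z_i=\max(Z_i,-\log T)$. Then $-\log T\le\tilde Z_i\le B$.

Suppose that $\hat\theta$ is computed without record $i$. Then $x_i$ is independent of $(H_{-i},u)$. Conditionally on this pair, $g_i$ is the Gaussian process of Step 1 for $\nu_i$. By convexity of the exponential, $\mathbb Ee^{Z_i}\le1$, and so $\mathbb Ee^{\tilde Z_i}\le1+1/T$.

Now fix $(\theta,D)$, and let $P$ and $Q$ be the output laws with and without record $i$. The Donsker–Varadhan inequality and $\log x\le x-1$ give $\mathbb E_{P'}\tilde Z_i\le\rho+\mathbb E_{Q'}e^{\tilde Z_i}-1$. Hence
$$\mathbb E_P\tilde Z_i\le\rho+\mathbb E_Qe^{\tilde Z_i}-1+\delta(1+B).$$
We average over $(\theta,D)$. For the actual output, computed from all of $D$, this yields
$$\mathbb E\tilde Z_i\le\rho+C/T. \tag{4}$$

**Step 3: the statistic for a present record.** By Lemma 7, $N_{ii}(\lambda)\to1/\varphi(\lambda)$ in probability, uniformly in $i$ and in $\lambda\in[b^2,1]$. By (1),
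$$g_i=\frac{\sqrt d\,(WGu)_i}{N_{ii}},\qquad u^\top G_{-i}u-u^\top Gu=\frac{(WGu)_i^2}{N_{ii}} .$$
Also $\|WGu\|^2=\int s(s+\lambda)^{-2}d\nu$. So, on an event of probability tending to one, two statements hold uniformly over all unit vectors $u$.

First, $n^{-1}\sum_ig_i(\lambda)^2=V_\nu(\lambda)+o(1)$, uniformly in $\lambda$.

Second, at each $\lambda$, the Stieltjes transforms of $\nu_i$ and $\nu$ differ by $O(1/n)$ on average over $i$. These transforms determine the weak topology on the compact space of probability measures on $[0,7]$. Hence $\nu_i$ is within $o(1)$ of $\nu$ for all but $o(n)$ indices.

For the exceptional indices we use $\tilde Z_i\ge-\log T$. For the others we use $\tilde Z_i\ge Z_i$ and the uniform continuity of $\chi_j$ and $\ell_{w_j}$. The terms $-\int g_i^2dw_j$ are nonpositive, so their sum can then be extended to all $i$. We obtain
$$\frac1n\sum_i\tilde Z_i\ge\sum_j\chi_j(\nu)U_{w_j}(\nu)-o(1)\ge\rho'\,1\{\Delta(\nu)\ge\Delta_0\}-o(1).$$
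Together with (4), this shows
$$\mathbb P\big(\Delta(\nu)<\Delta_0\big)\ge1-\frac{\rho+C/T}{\rho'}-o(1)\ge\frac c{\sqrt T}-o(1). \tag{5}$$

**Step 4: the error in the weak directions.** Given $D$, the vector $\theta$ is Gaussian and independent of $\hat\theta$. Its covariance is $\Sigma=\sigma^2G(\sigma^2)/d$. When $\sigma=0$, we read $\sigma^2G(\sigma^2)$ as the projection onto $\ker H$.

By Anderson's inequality, $e^\top G(b^2)e$ is stochastically at least $z^\top G(b^2)z$, where $z\sim N(0,\Sigma)$ given $D$. The latter has conditional variance $O(1/d)$. Its conditional mean converges to
$$\int\frac{\sigma^2}{(s+\sigma^2)(s+b^2)}\,d\mu_H(s)\ \ge\ \frac{c\lambda_*}{b^3}.$$
To check this inequality, suppose first that $b=1-\alpha$. Then the atom at zero contributes $1/b=\lambda_*/b^3$. In all other cases $\lambda_*=\sigma^2\le b^2$, and we use $\mu_H([2b^2,4b^2])\ge cb$.

Finally, by the definition of $\Delta$,
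$$\|e\|^2\ge e^\top G(1)e=b\,\exp(-\Delta(\nu))\;e^\top G(b^2)e .$$
By (5), with probability at least $cT^{-1/2}-o(1)$, this is at least $c\lambda_*b^{-2}\exp(-\Delta_0)$. Since $\Delta_0=2\sqrt{\rho T}+O(1)$ and $\lambda_*b^{-2}\asymp\mathcal R_0/b$, the theorem follows. $\square$

### 5.3 Proof of Proposition 5

We work on the event of Lemma 7 with $\vartheta=cb^4$. Since $1/\varphi\ge cb$ at all points considered, for $\lambda\in[b^2,1]$ and for $\lambda=\lambda_*$ we have
$$N_{JJ}(\lambda)^{-1}\preceq(1+b)\varphi(\lambda)I. \tag{6}$$

The function $\psi$ is increasing, with values in $[b^{2\kappa},1]$. Let $\bar s=\min(\max(s,b^2),1)$. Replacing $s/(s+\lambda)$ by $1\{\lambda<s\}$ in the definition of $\psi$ gives $\bar s^\kappa$. The error in this replacement is at most $\min(\lambda/s,s/\lambda)$, so $|\psi(s)-\bar s^\kappa|\le3\kappa\bar s^\kappa$. In particular, on $(0,7]$,
$$1/\psi(s)\le(1+C\kappa)s^{-\kappa},\qquad\psi(s)\le2(s+b^2)^\kappa. \tag{7}$$

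**The precision matrix.** Let $E=\Omega_D^{-1/2}(\Omega_D-\Omega_S)\Omega_D^{-1/2}$ and $F_\lambda=\psi(H)^{-1/2}G(\lambda)W_J^\top$. By (1),
$$E=\kappa\int_{b^2}^1\lambda^\kappa F_\lambda N_{JJ}^{-1}F_\lambda^\top\,d\lambda .$$
Put $\tilde F_t=\lambda^{(1+\kappa)/2}\varphi(\lambda)^{1/2}F_\lambda$. By (6),
$$0\preceq E\preceq(1+b)\,\kappa\int_{\mathcal I}\tilde F_t\tilde F_t^\top\,dt .$$
The last integral has the same nonzero eigenvalues as the operator on $L^2(\mathcal I;\mathbb R^r)$ with kernel $\tilde F_t^\top\tilde F_{t'}$.

To bound this kernel, note that $F_\lambda^\top F_{\lambda'}=[f(WW^\top)]_{JJ}$, where
$$f(s)=\frac{s}{(s+\lambda)(s+\lambda')\psi(s)},\qquad \mathrm{TV}(f)\le3b^{-3}.$$
Let $q=1/2-\kappa$. We use (3), (7) and the identity
$$\int_0^\infty\frac{s^q\,ds}{(s+\lambda)(s+\lambda')}=\frac{\pi}{\sin\pi q}\cdot\frac{\lambda^q-\lambda'^q}{\lambda-\lambda'} .$$
The divided difference is at least $q$, so it absorbs the error from Lemma 7. This gives
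$$\|F_\lambda^\top F_{\lambda'}\|\le(1+C\kappa+Cb)\,\frac{\lambda^q-\lambda'^q}{\lambda-\lambda'} .$$
With $\tau=|t-t'|$, it follows that
$$\|\tilde F_t^\top\tilde F_{t'}\|\le(1+C\kappa+Cb)\sqrt{h(\lambda)h(\lambda')}\;\frac{\sinh(q\tau/2)}{\sinh(\tau/2)} .$$
The last ratio is at most $1/(2\cosh(\tau/4))$. Schur's test now gives (a).

For (b), we use $h(\lambda)h(\lambda')\le(h(\lambda)^2+h(\lambda')^2)/2$ and (2):
$$\|E\|_F^2\le(1+C\kappa+Cb)\,\kappa^2r\cdot2\int_{\mathcal I}h^2dt\le(1+C\kappa+Cb)\,\kappa^2r\,(4T+C).$$
Since $bT\le1$, this is (b).

**The mean.** Here $G$ and $N$ are evaluated at $\lambda_*$. The rescaled residual vector is $z=Ny/\sqrt d$, and (1) gives $m_D-m_S=GW_J^\top N_{JJ}^{-1}z_J$. Therefore
$$\|m_D-m_S\|_{\Omega_D}^2=\frac dv\,z_J^\top N_{JJ}^{-1}[f_*(WW^\top)]_{JJ}N_{JJ}^{-1}z_J,\qquad f_*(s)=\frac{s\,\psi(s)}{(s+\lambda_*)^2}.$$

Every nonzero eigenvalue $s$ satisfies $s+\lambda_*\ge c(s+b^2)$. This is clear if $\lambda_*=b^2$. Otherwise $b=\alpha-1$, and $s\ge s_-/2\ge cb^2$ with probability tending to one. So $f_*(s)\le Cs(s+b^2)^{\kappa-2}$ on the spectrum.

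Applying Lemma 7 and (3) to this upper bound gives $[f_*(WW^\top)]_{JJ}\preceq Cb^{2\kappa-1}I$. With (6), we obtain
$$\|m_D-m_S\|_{\Omega_D}^2\le C\,(d/v)\,b^{2\kappa-3}\|z_J\|^2. \tag{8}$$

Given $W$, the vector $z$ is centered Gaussian. Its covariance is $N(WW^\top+\sigma^2I)N/d\preceq\lambda_*N/d$, and Lemma 7 gives $N_{ii}\le Cb$. Thus $\bar z=z\sqrt{d/(C\lambda_*b)}$ has coordinate variances at most one. Its covariance has norm at most $C/b$.

The distance from $\bar z$ to the cube $[-\sqrt K,\sqrt K]^n$ has mean square at most $ne^{-K/2}$. This distance is a $1$-Lipschitz function of $\bar z$. By Gaussian concentration, it is at most $2\sqrt n\,e^{-K/4}$ with probability tending to one. On that event, $\|\bar z_J\|^2\le2Kr+8ne^{-K/2}$ for all $J$. Substituting in (8) proves (c). $\square$

### 5.4 Proof of Lemma 6

We first record a local formula for Gaussian divergences. Let $P,P'$ have means $m,m'$ and precisions $\Omega,\Omega'$, both within a factor $1+\eta$ of a matrix $\Omega_0$. Define the Euclidean distance
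$$\mathsf d(P,P')^2=\tfrac14\|\Omega-\Omega'\|_{\Omega_0}^2+\tfrac12\|m-m'\|_{\Omega_0}^2 .$$
If $\eta$ is small enough in terms of $\omega$, then
$$\mathrm D_\gamma(P\|P')=(1+O_\omega(\eta))\,\gamma\,\mathsf d(P,P')^2,\qquad1\le\gamma\le\omega. \tag{9}$$
To see this, let $1+a_j$ be the eigenvalues of $\Omega'\Omega^{-1}$. For $\gamma>1$, the divergence equals
$$\frac\gamma2(m-m')^\top\big[\gamma\Omega'^{-1}+(1-\gamma)\Omega^{-1}\big]^{-1}(m-m')-\sum_j\frac{\log(1-(\gamma-1)a_j)+(\gamma-1)\log(1+a_j)}{2(\gamma-1)} .$$
A second-order expansion in $a_j$ gives (9), uniformly as $\gamma\downarrow1$.

**Construction.** Put $L'=(1+C_1\eta)^2L\le2L$, for a large absolute constant $C_1$. Fix $D$ with $\operatorname{dist}(D,\mathcal V)\le k$, and write $r_S=\operatorname{dist}(D,S)$. Consider probability vectors $\pi$ on $\{S\in\mathcal V:r_S\le R\}$.

Let $\zeta_S$ be the natural parameter of $P_S$, and let $\Lambda$ be the Gaussian log-partition function. Let $Q_\pi$ be the Gaussian law with natural parameter $\sum_S\pi_S\zeta_S$. For every Gaussian $Q$,
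$$\sum_S\pi_S\,\mathrm{KL}(Q\|P_S)=\Phi(\pi)+\mathrm{KL}(Q\|Q_\pi), \tag{10}$$
where $\Phi(\pi)=\sum_S\pi_S\Lambda(\zeta_S)-\Lambda(\sum_S\pi_S\zeta_S)$.

Choose $\pi$ maximizing $\Phi(\pi)-L'\sum_S\pi_Sr_S$. Call the maximum $\Psi(D)$, and set $Q_D=Q_\pi$. Up to a term that does not depend on $S$, the derivative $\partial\Phi/\partial\pi_S$ equals $\mathrm{KL}(Q_\pi\|P_S)$. So the first-order conditions read
$$\mathrm{KL}(Q_D\|P_S)-L'r_S\le\Psi(D)\qquad\text{for }r_S\le R, \tag{11}$$
with equality on the support of $\pi$.

The sets $S$ used for $D$ or for a neighbor of $D$ are within distance $3R$ of each other. This gives all the claims about precisions.

**Accuracy.** A point mass at $S_0$ shows that $\Psi(D)\ge-L'k$. Taking $Q=P_{S_0}$ in (10) shows that
$$\Psi(D)\le\sum_S\pi_S\big[L(r_S+2k)-L'r_S\big]\le2Lk .$$
Then (11) gives $\mathrm{KL}(Q_D\|P_{S_0})\le3L'k$. This proves part 1.

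**The constraint $r_S\le R$ is inactive.** Let $S$ be in the support of $\pi$. Equality in (11) gives $L'r_S\le\mathrm{KL}(Q_D\|P_S)+L'k$. We apply (9) with $\Omega_0=\Omega_{S_0}$, and the triangle inequality for $\mathsf d$:
$$\sqrt{L'r_S}\le\sqrt{L'k}+(1+C\eta)\Big(\sqrt{3L'k}+\sqrt{L(r_S+2k)}\Big).$$
For large $C_1$ and small $\eta$, we have $(1+C\eta)\sqrt L\le(1-\eta)\sqrt{L'}$. Hence $\eta\sqrt{r_S}\le C\sqrt k$. By the assumption on $R$, this implies $r_S\le R-1$.

**Privacy.** Let $D'$ be a neighbor of $D$. By the previous step, the support of $\pi$ lies within distance $R$ of $D'$. We may therefore average (11) for $D'$ against $\pi$. Using (10) and $\operatorname{dist}(D',S)\le r_S+1$, we get
$$\Psi(D')\ge\Psi(D)-L'+\mathrm{KL}(Q_{D'}\|Q_D).$$
Adding the same inequality with $D$ and $D'$ exchanged gives
$$\mathrm{KL}(Q_D\|Q_{D'})+\mathrm{KL}(Q_{D'}\|Q_D)\le2L' .$$
By (9), the two terms agree up to a factor $1+O(\eta)$. This proves part 2. $\square$

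### 5.5 Proof of Theorem 3

**Parameters.** For part 1 with $T$ large, take
$$\kappa=\sqrt{\rho/T}\,\big(1-C_2/\sqrt T\big),\qquad\eta=C_3/\sqrt T,\qquad L_2=\rho/\sqrt T .$$
Here $C_3$ depends only on $\rho$, and is large enough that $C\kappa\le\eta/2$ in Proposition 5(a). The constant $C_2$ is chosen below.

For part 2, take $\kappa=0$, let $\eta$ be a small absolute constant, and put $L_2=c\rho$. Part 2, applied with $\min(\rho,1)$, also covers part 1 for bounded $T$.

In both cases, let $R=\lfloor\beta n/3\rfloor$ and $k=\lfloor c\eta^2R\rfloor$, so that Lemma 6 can be applied. Choose $K\asymp1+T$ such that $ne^{-K/2}\le k$ for large $n$. Finally, set
$$v=CK\lambda_*b^{2\kappa-2}/L_2 .$$
Then the right side of Proposition 5(c) is at most $L_2(r+k)$. We write $L_1r$ for the right side of (b).

**The set $\mathcal V$.** Since $\sigma^2\le\lambda_*$, the ridge estimator satisfies
$$\mathbb E\|m_D-\theta\|^2\le\lambda_*\,\mathbb E\operatorname{tr}G(\lambda_*)/d\ \longrightarrow\ \lambda_*(\varphi(\lambda_*)-1)\le C\lambda_*/b. \tag{12}$$
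In particular, $\|m_D\|\le d^{1/4}/2$ with probability tending to one.

Choose a compact set of datasets, of probability $1-o(1)$, on which this bound and (a)–(c) hold. By uniform continuity, there is a finite grid, depending on $d$, for which rounding has two properties on this set:

- It preserves (a)–(c) with slightly larger constants $C$, which we use throughout.
- It changes $m_D$ and $\operatorname{tr}\Omega_D^{-1}$ by $o(1)$.

Let $\mathcal V$ consist of all datasets of size $n$ on this grid that satisfy (a)–(c) and $\|m_S\|\le d^{1/4}$.

**The hypothesis of Lemma 6.** Let $S_1,S_2\in\mathcal V$ be within distance $3R$, and let $S=S_1\cap S_2$. By (a),
$$\Omega_S\preceq\Omega_{S_i}\preceq(1+\eta)\Omega_S,\qquad i=1,2.$$
The two matrices $\Omega_{S_i}-\Omega_S$ are positive semidefinite, so their inner product is nonnegative. Hence
$$\|\Omega_{S_1}-\Omega_{S_2}\|_{\Omega_S}^2\le\|\Omega_{S_1}-\Omega_S\|_{\Omega_S}^2+\|\Omega_{S_2}-\Omega_S\|_{\Omega_S}^2 .$$
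Together with (b), (c) and (9), this gives the hypothesis with
$$L=(1+C\eta)(L_1+2L_2).$$

**Privacy.** Rounding maps neighbors to neighbors, and the final projection is post-processing. If one of two neighbors is farther than $k$ from $\mathcal V$, then $t=0$ for both, and the output laws agree.

Otherwise, let $O(t,Q)$ be the law of $tY+\sqrt{1-t^2}\,Y'$ when $Y\sim Q$. By Lemma 6 and data processing,
$$\mathrm{KL}\big(O(t,Q_D)\,\|\,O(t,Q_{D'})\big)\le(1+C\eta)L .$$
The covariances of these two laws are within a factor $1+\eta$.

It remains to change $t$ by at most $1/k=O(1/d)$. The covariance of $Q_{D'}$ lies between $(v/d)I$ and $b^{-2\kappa}(v/d)I$. By Lemma 6(1), its mean has norm $O(d^{1/4})$. So this change multiplies the covariance by $1+O(1/d)$, and moves the law by $\mathsf d^2=O(d^{-1/2})$. These bounds are uniform over datasets.

By (9) and the triangle inequality, the two output laws satisfy
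$$\mathrm D_\gamma\le\gamma\big[(1+C\eta)L+o(1)\big],\qquad1\le\gamma\le\omega .$$

In part 1, we have $L_1\le\rho(1-C_2/\sqrt T)(1+C/\sqrt T)$, where $C$ does not depend on $C_2$. So the bracket is below $\rho$ when $C_2$, then $T$, and then $d$ are large enough.

In part 2, we have $L_1=0$, and all covariances equal $(v/d)I$. Then $\mathrm D_\gamma=\gamma\,\mathrm{KL}$ for every order $\gamma$, which gives $\rho$-zCDP.

**Risk.** With probability tending to one, $\|\theta\|\le2$ and the rounded dataset lies in $\mathcal V$. The complementary event contributes $o(1)$ to the risk, because the output has norm at most $2$. On the good event, $t=1$ and the projection can only reduce the error. Three terms remain.

First, the error of the ridge estimator is at most $C\lambda_*/b\le Cv$, by (12).

Second, let $\bar m$ be the mean of $Q_D$. By Lemma 6(1), $\|\bar m-m_D\|_{\Omega_D}^2\le12Lk$. Since $\Omega_D\succeq b^{2\kappa}(d/v)I$ and $k\le Cbd$, we get $\|\bar m-m_D\|^2\le Cv$.

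Third, the covariance of $Q_D$ has trace at most $2\operatorname{tr}\Omega_D^{-1}$. By (3) and (7),
$$\operatorname{tr}\Omega_D^{-1}\ \longrightarrow\ v\int\frac{d\mu_H}{\psi}\le Cv\,\Big(b^{1-2\kappa}+\int_0^7s^{-\kappa-1/2}ds\Big)\le Cv .$$

The limiting risk is therefore at most $Cv$. Recall that $\lambda_*b^{-2}\asymp\mathcal R_0/b$. In part 1, $b^{2\kappa}\le Ce^{-2\sqrt{\rho T}}$ and $K/L_2\le CT^{3/2}$. In part 2, $b^{2\kappa}=1$ and $K/L_2\le C(1+T)/\rho$. These are the two claimed bounds. $\square$

## References

Z. Bai and J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*. Springer, 2010.

S. Bombari, J. Luo, I. Seroussi and M. Mondelli. High-dimensional private linear regression with optimal rates. arXiv:2505.16329, 2025.

C. Borgs, J. Chayes, A. Smith and I. Zadik. Private algorithms can always be extended. arXiv:1810.12518, 2018.

G. Brown, M. Gaboardi, A. Smith, J. Ullman and L. Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. *NeurIPS*, 2021.

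G. Brown, J. Hayase, S. Hopkins, W. Kong, X. Liu, S. Oh, J. C. Perdomo and A. Smith. Insufficient statistics perturbation: stable estimators for private least squares. arXiv:2404.15409, 2024.

M. Bun, C. Dwork, G. N. Rothblum and T. Steinke. Composable and versatile privacy via truncated CDP. *STOC*, 2018.

M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. *TCC*, 2016.

M. Bun, J. Ullman and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. *STOC*, 2014.

T. T. Cai, Y. Wang and L. Zhang. The cost of privacy: optimal rates of convergence for parameter estimation with differential privacy. *Annals of Statistics*, 49(5), 2021.

L. H. Dicker. Ridge regression and asymptotic minimax estimation over spheres of growing dimension. *Bernoulli*, 22(1), 2016.

E. Dobriban and S. Wager. High-dimensional asymptotics of prediction: ridge regression and classification. *Annals of Statistics*, 46(1), 2018.

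C. Dwork and J. Lei. Differential privacy and robust statistics. *STOC*, 2009.

C. Dwork, P. Tankala and L. Zhang. Differentially private learning beyond the classical dimensionality regime. arXiv:2411.13682, 2024.

I. Mironov. Rényi differential privacy. *IEEE Computer Security Foundations Symposium*, 2017.

J. Tan, B. Mason, H. Javadi and R. G. Baraniuk. Parameters or privacy: a provable tradeoff between overparameterization and membership inference. arXiv:2202.01243, 2022.

P. Varshney, A. Thakurta and P. Jain. (Nearly) optimal private linear regression for sub-Gaussian data via adaptive clipping. *COLT*, 2022.
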